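\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\tH}{\widetilde H}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\title[Kernel and image of the Kudla--Millson lift]{Kernel and Image of the Kudla--Millson Lift over Totally Real Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a quadratic space of signature $(n,2)$ at every real place of a totally real field. For $n\ge3$ and every congruence subgroup, we determine the kernel and the image of the Kudla--Millson lift of Hilbert cusp forms. The result fails for $n=2$. For lattices that locally split off two hyperbolic planes, the lift of vector-valued cusp forms is a bijection onto a space of harmonic forms. For $n\ge5$ this gives exact formulas for Betti numbers. For $n\ge4$ the proofs use Fourier expansions and a lift to genus two, and no trace formula.
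\end{abstract}
\maketitle

\section{Introduction}

The theta series of Kudla and Millson \cite{KM} turn holomorphic cusp forms into closed differential forms on orthogonal Shimura varieties. The kernel of this lift governs the relations among special cycles, and its image governs the cohomology that they span.

Over $\Q$, injectivity is known under various hypotheses on the lattice \cite{Br02,BF,Br14,St,Me}, and it fails for some lattices \cite{Br14}. The image was determined in \cite{BLMM}, following \cite{HH,BMM}. Over a totally real field of degree $d$, Li, Zhang and Zuffetti \cite{LZZ} computed the Fourier expansion of the lift. They deduced injectivity for lattices that split off two hyperbolic planes, and a lower bound for the Betti number in degree $2d$. Here we determine both kernel and image at every level, and replace the bound by an equality.

\subsection{The theta lifts}
Let $F$ be totally real of degree $d$, with integers $\Oc$, different $\mathfrak d$, adeles $\A$ and finite adeles $\A_f$. Let $(V,q)$ be a quadratic space over $F$ of signature $(n,2)$ at every real place. Throughout,
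\[
n\ge3,\qquad k=1+n/2,\qquad G=\SL_2,\qquad H=\SO(V).
\]
Let $\mathcal D^+=\prod_{v\mid\infty}\mathcal D_v^+$ be the connected symmetric domain of $H$, and let $H(F)^+$ consist of the rational points in the identity component of $H(F_\infty)$. A \emph{congruence subgroup} is a group $\Gamma=H(F)^+\cap K$ with $K\subset H(\A_f)$ compact open. The quotient $Y_\Gamma=\Gamma\backslash\mathcal D^+$ is a connected component of the Shimura variety $X_K$.

Let $\Hc(\Gamma)$ be the space of square-integrable harmonic $2d$-forms on $Y_\Gamma$ that are primitive of type $(1,1)$ in each of the $d$ factors.

Let $M$ be the space of complex conjugates of adelic holomorphic Hilbert cusp forms of parallel weight $k$ and arbitrary level. The metaplectic cover $G_f'$ of $G(\A_f)$ acts on $M$ and, by the Weil representation, on $\Sc(V(\A_f))$. The Kudla--Millson lift is
\[
\Lambda(\varphi\otimes\bar f)=\int_{G(F)\backslash G(\A)}\theta(g,\varphi_{\rm KM}\otimes\varphi)\,\overline{f(g)}\,dg,
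\qquad \varphi\otimes\bar f\in\Sc(V(\A_f))\otimes M .
\]

Let $L\subset V$ be an even $\Oc$-lattice, so that $q(L)\subset\mathfrak d^{-1}$. For $\mu\in L^\vee/L$ let $\varphi_\mu$ be the characteristic function of $\mu+\widehat L$. We write $S_{k,L}$ for the space of cusp forms of parallel weight $k$ for the Weil representation of $L$. The lift of $f=(f_\mu)\in S_{k,L}$ studied in \cite{LZZ} is $\Lambda(\xi_f)$, where $\xi_f=\sum_\mu\varphi_\mu\otimes\bar f_\mu$. Let $\Gamma_L$ be the group of all elements of $H(F)^+$ that preserve $L$ and act trivially on $L^\vee/L$.

\subsection{Kernel and image}
Let $U=\Oc\oplus\mathfrak d^{-1}$ be the hyperbolic plane.

\begin{theorem}\label{thm:lattice}
Suppose that $L_p$ splits off $U_p\oplus U_p$ at every finite place $p$. Then $f\mapsto\Lambda(\xi_f)$ is an antilinear bijection $S_{k,L}\to\Hc(\Gamma_L)$.
\end{theorem}

By Hensel's lemma, the hypothesis holds for every $\mathbb Z$-unimodular $L$. In comparison, \cite[Theorem 1.2]{LZZ} gives injectivity when the splitting is global. Theorem \ref{thm:lattice} follows from the next result, which has no hypothesis on the level.

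\begin{theorem}\label{thm:main}
For every congruence subgroup $\Gamma$, the lift induces an isomorphism from the space of coinvariants
\[
\big(\Sc(V(\A_f))^\Gamma\otimes M\big)_{G_f'}\ \xrightarrow{\ \sim\ }\ \Hc(\Gamma).
\]
\end{theorem}

Thus every form in $\Hc(\Gamma)$ is a lift, and all relations among lifts come from the identity $\Lambda(g\varphi\otimes g\bar f)=\Lambda(\varphi\otimes\bar f)$. The statement is false for $n=2$, see Remark \ref{rem:two}.

\subsection{Applications to cohomology}
Put $\varepsilon=1$ for even $n$ and $\varepsilon=0$ for odd $n$, and write
\[
(1+T+\dots+T^n+\varepsilon T^{n/2})^d=\sum_j\gamma_jT^j .
\]

\begin{theorem}\label{thm:betti}
Let $n\ge5$. For every congruence subgroup $\Gamma$ we have $\dim H^{2d}(Y_\Gamma,\C)=\gamma_d+\dim\Hc(\Gamma)$. In particular, for $L$ as in Theorem \ref{thm:lattice},
\[
\dim H^{2d}(Y_{\Gamma_L},\C)=\gamma_d+\dim S_{k,L}.
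\]
If $n\ge7$ and $0<i<\min(4d,\,2d+n-3)$, then $H^i(Y_\Gamma,\C)$ vanishes for odd $i$, and has dimension $\gamma_j+\binom{j-1}{d-1}\dim\Hc(\Gamma)$ for $i=2j$.
\end{theorem}

This sharpens the inequality $\dim H^{2d}\ge\dim S_{k,L}$ of \cite[Theorem 1.3]{LZZ}. For $n=3,4$, forms of type $(2,0)$ or $(0,2)$ in some factor may also contribute to $H^{2d}$, and we do not count them.

\subsection{Comparison with the endoscopic approach}
For $F=\Q$ and a global splitting, Theorem \ref{thm:lattice} follows from \cite{Br02,BLMM}. For anisotropic spaces with one indefinite place, \cite{BMM} describe the cohomology in the limit over all levels by theta lifts, with non-vanishing supplied by \cite{Li}.

Surjectivity rests on the fact that the relevant automorphic representations are not orthogonal to theta series (Theorem \ref{thm:rigid}). For cuspidal representations of $\SO(V)$ this is due to \cite{BMM}, and for residual ones over $\Q$ to \cite{BLMM}. Both use Arthur's classification, for which the required weighted fundamental lemma is proved in \cite{HD}. We rely on this only for $n=3$.

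For $n\ge4$ we give a direct proof, which treats cuspidal and residual forms together. We show that a Fourier coefficient of a harmonic form is invariant under a large adelic group, so that the form is special in the sense of Piatetski-Shapiro \cite{PS}. By a computation of Furusawa \cite{Fu}, its theta lift to genus two is then generic. If the lift to genus one vanishes, the lift to genus two is also square-integrable, and Parthasarathy's Dirac inequality gives a contradiction. For $F=\Q$, this shows without the trace formula that $H^2$ is spanned by Heegner divisors and the K\"ahler class when $n\ge5$.

\section{Preliminaries}

\subsection{Groups and Siegel sets}
We write $[B]=B(F)\backslash B(\A)$ for an algebraic group $B$, and $\psi$ for the standard character of $F\backslash\A$. Since $\dim V\ge5$, we have $V=Fe\oplus V_0\oplus Fe'$ with $e,e'$ isotropic, $(e,e')=1$ and $V_0=\{e,e'\}^\perp$. If $V_0$ is isotropic, we split it likewise as $Fe_2\oplus D\oplus Fe_2'$, and put $J=Fe+Fe_2$. Let $\tH=\Spin(V)$ and $\tH_0=\Spin(V_0)$.

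Let $P\subset H$ be the stabilizer of $Fe$. It contains the elements $m_P(a)$, which multiply $e,e'$ by $a,a^{-1}$ and fix $V_0$. Its unipotent radical $N$, also viewed in $\tH$, consists of the $n_P(b)$ with $b\in V_0$, where $n_P(b)x=x+(b,x)e$ for $x\in V_0$. An automorphic form $\phi$ has Fourier coefficients
\[
\phi_\lambda(h)=\int_{[V_0]}\phi(n_P(b)h)\,\psi(-(b,\lambda))\,db,\qquad\lambda\in V_0(F).
\]

We identify $t>0$ with the idele whose real components are $t^{1/d}$. A Siegel set for $\tH$ consists of elements $\mathbf a h_1$, where $h_1$ lies in a compact set and the torus element $\mathbf a$ multiplies $e,e_2$ by $a_1\gg a_2\gg1$. The Haar density is $a_1^{-n}a_2^{2-n}d^\times a_1\,d^\times a_2$. If $V_0$ is anisotropic, we put $a_2=1$ and omit $d^\times a_2$.

\subsection{Weil representation}
Let $G_r=\mathrm{Sp}_{2r}$ for $r=1,2$. A prime denotes the metaplectic cover. On $\Sc(V(\A)^r)$ we have $\omega(h)\varphi(x)=\varphi(h^{-1}x)$ and
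\[
\omega(m(A))\varphi(x)=\epsilon(A)|\det A|^k\varphi(xA),\qquad
\omega(n(B))\varphi(x)=\psi(\operatorname{tr}BT(x))\varphi(x),
\]
where $|\epsilon(A)|=1$ and $T(x)=\frac12((x_i,x_j))$. Put $\theta_r(g,h,\varphi)=\sum_{x\in V(F)^r}\omega(g,h)\varphi(x)$, and let $N_G=\{n(b)\}\subset G$.

Fix a real place $v$, and a base point in $\mathcal D_v^+$ for which $e+e'$ lies in the positive part and $e-e'$ in the negative part. Its stabilizer $K_v\subset\tH(F_v)$ covers $\SO(n)\times\SO(2)$. The Fock space $\mathcal P_r=\C[z,w]$, with $z\in M_{n,r}$ and $w\in M_{2,r}$, is dense in $\Sc(V_v^r)$. Up to non-zero constants in each term, the subspaces $\mathfrak p^+$ and $\mathfrak p^-$ of $\mathfrak{sp}_{2r}(\C)$ act by
\[
(z_i,z_j)+(\partial_{w_i},\partial_{w_j})\qquad\text{and}\qquad(w_i,w_j)+(\partial_{z_i},\partial_{z_j}).
\]
Let $E\subset\mathcal P_1$ be the irreducible $K_v$-module of harmonic quadratic forms in $z$.

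\begin{lemma}\label{lem:fock}
Let $n\ge r+2$. For $r=1$, the $E$-isotypic part of $\mathcal P_r$ is generated over $\mathfrak{sp}_{2r}$ by $E$, which has weight $k$. For $r=2$, it is generated by vectors of $\widetilde{\mathrm U}(2)$-types $(k,k-2)$ and $(k-1,k-3)$.
\end{lemma}

\begin{proof}
By induction on the degree, $\mathcal P_r$ is generated by products of pluriharmonic polynomials in $z$ and in $w$. By \cite{KV}, the $\mathrm O(n)\times\mathrm O(2)$-types of these are given by pairs of partitions $\alpha,\beta$ with at most $r$ rows. On such a type, $\widetilde{\mathrm U}(r)$ acts by $\det^{k-2}\otimes\alpha\otimes\beta^\vee$. The type restricts to $E$ only if $\alpha\in\{(2),(2,1^{n-2})\}$ and $\beta\in\{\emptyset,(1,1)\}$. The second choice of $\alpha$ has $n-1>r$ rows.
\end{proof}

Normalize the Casimir element $C_r$ of $\mathfrak{sp}_{2r}$ to act by $\sum s_i^2$ on modules with infinitesimal character $(s_i)$. For a suitable multiple $C_H$ of the Casimir element of $\mathfrak h_v=\mathfrak{so}(V_v)$, we have \cite{Pr}
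\begin{equation}\label{eq:casimir}
\omega(C_r)=\omega(C_H)+\sum_{i=1}^r(k-i)^2 .
\end{equation}
The next identity is a case of the Dirac inequality.

\begin{lemma}\label{lem:dirac}
Let $\Phi$ be a smooth vector of $\widetilde{\mathrm U}(r)$-type $(\mu_i)$ in a unitary representation of $G_r'(F_v)$, with $C_r\Phi=\sum_i(k-i)^2\Phi$. For a suitable basis $(X_j^-)$ of $\mathfrak p^-$,
\[
\sum_j\|X_j^-\Phi\|^2=\sum_{i=1}^r\big((\mu_i-i)^2-(k-i)^2\big)\,\|\Phi\|^2 .
\]
\end{lemma}

\begin{proof}
Write $C_r=Z+\sum_jX_j^+X_j^-$, where $Z$ is central in the enveloping algebra of $\mathfrak u(r)$ and $X_j^+$ has adjoint $-X_j^-$. The lowest weight module of lowest type $(\mu_i)$ has infinitesimal character $(\mu_i-i)$. Hence $Z$ acts on this type by $\sum(\mu_i-i)^2$. Now pair $C_r\Phi$ with $\Phi$.
\end{proof}

\subsection{Harmonic forms}\label{sec:vz}
By \cite{VZ}, the non-trivial irreducible unitary representations of $\tH(F_v)$ with non-zero $(\mathfrak h_v,K_v)$-cohomology are as follows.
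\begin{itemize}
\item[(a)] Exactly one of them, denoted $\pi$, has cohomology of type $(1,1)$. It belongs to the Levi subgroup $\mathrm U(1)\times\SO_0(n-2,2)$ and has lowest $K_v$-type $E$. In degrees less than $n$, a basis of its cohomology is given by the products of one $(1,1)$-class with powers of the K\"ahler class.
\item[(b)] For any other, let $i_0$ be the lowest degree of its cohomology, and let $\alpha$ be the $\SO(n)$-highest weight of its lowest $K_v$-type, up to the sign of the last entry. Either $i_0=2j\ge4$ and $\alpha=(2^j)$, or $i_0=n-b$ and $\alpha=(2^a,1^b)$ with $a+b\le n/2$.
\end{itemize}
Square-integrable harmonic forms of a given level form a finite-dimensional space and come from the discrete spectrum \cite{BG}. So a form in $\Hc(\Gamma)$ is an equivariant map from $E^{\otimes d}$ to the $\pi^{\otimes d}$-isotypic part of $L^2([\tH])$. We call its values the \emph{components} of the form.

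\subsection{Theta integrals}
Let $\Pi_v$ be the space of square-integrable automorphic forms on $\tH$ that generate a multiple of $\pi$ under $\mathfrak h_v$. It is stable under complex conjugation. For $\phi\in\Pi_v$ put
\[
\Phi_r(\varphi,\phi)(g)=\int_{[\tH]}\theta_r(g,h,\varphi)\,\phi(h)\,dh .
\]
The following estimates are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:est}
\begin{itemize}
\item[(i)] Every $\phi\in\Pi_v$ satisfies $|\phi|\ll a_1^{n/2-c}a_2^{n/2-1-c}$ on Siegel sets, for some $c>0$. If $n\ge4$, then also $|\phi|\ll(a_1a_2)^\kappa$ for some $\kappa<n-\frac52$.
\item[(ii)] The integral $\Phi_1(\varphi,\phi)$ converges absolutely, is continuous in $\varphi$, and is square-integrable in $g$.
\item[(iii)] Let $f$ be a cusp form on $G'$ which is orthogonal to the unary theta series. Then its theta lifts to $\tH$ are square-integrable.
\end{itemize}
\end{lemma}

By (iii), \eqref{eq:casimir} and Kuga's lemma, the forms $\Lambda(\xi)$ are square-integrable and harmonic; for $n>3$ see also \cite[\S4]{LZZ}. At each real place, the coefficients of $\varphi_{\rm KM}$ are multiples of the monomials $z_\alpha z_\beta$. Their trace $(z,z)$ lies in $\mathfrak p^+\cdot1$, so it pairs to zero with holomorphic cusp forms. Thus only the $E^{\otimes d}$-part of $\varphi_{\rm KM}$ contributes, and $\Lambda$ maps $\Sc(V(\A_f))^\Gamma\otimes M$ to $\Hc(\Gamma)$.

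\section{The kernel of the lift}

\subsection{Fourier coefficients of theta lifts}
For $\xi\in\Sc(V(\A_f))\otimes M$, the forms $\Lambda(\omega(h)\xi)$ with $h\in H(\A_f)$ assemble to a form $\Lambda_X(\xi)$ on some $X_K$. One of its components is the theta lift $\phi^\xi$ with archimedean Schwartz function $\bigotimes_v(2y_1^2-\frac1{2\pi})\varphi_0$. Here $\varphi_0$ is the Gaussian and $y_1$ is the coordinate along $(e+e')/\sqrt2$.

For $x\in V_0$ put $\Fc_x(\varphi)=\int\varphi(x+ye)\psi(y)\,dy$, locally or adelically. Then
\begin{equation}\label{eq:Fx}
\Fc_x(\omega(m(a))\varphi)=\epsilon(a)|a|^{k-1}\int\varphi(ax+ye)\,\psi(y/a)\,dy .
\end{equation}
At a finite place, this vanishes unless $ax$ and $1/a$ are bounded.

For $s=\bar f\in M$, let $c_\nu(s)$ be the conjugate of the $\nu$-th Fourier coefficient of $f$ at infinity. By strong approximation these numbers determine $s$. Let $x\in V_0(\A_f)$ be such that $\nu=q(x)$ is a totally positive element of $F$. We define a $G_f'$-invariant functional by
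\[
\ell_x(\varphi\otimes s)=\int_{N_G(\A_f)\backslash G(\A_f)}\Fc_x(\omega(g)\varphi)\,c_\nu(gs)\,dg .
\]
The integrand has compact support by \eqref{eq:Fx}. The next lemma is the unfolding of \cite[\S3.1]{LZZ} for an arbitrary Schwartz function.

\begin{lemma}\label{lem:fourier}
Let $\lambda\in V_0(F)$ with $q(\lambda)$ totally positive. There is $c(\lambda)\ne0$ such that $\phi^\xi_\lambda(h)=c(\lambda)\,\ell_{h^{-1}\lambda}(\xi)$ for $h\in\SO(V_0)(\A_f)$. In particular, if $\Lambda_X(\xi)=0$, then $\ell_x(\xi)=0$ for all $x$.
\end{lemma}

\begin{proof}
By Poisson summation along $Fe$, the $\lambda$-th coefficient of $\theta_1$ is
\[
\sum_{\gamma\in N_G(F)\backslash G(F)}\Fc_\lambda(\omega(\gamma g,h)\varphi).
\]
Unfolding and integrating over $[N_G]$ gives $\ell_{h^{-1}\lambda}(\xi)$ times an integral at each real place. By \eqref{eq:Fx}, the latter integrates $-a^{k-3}e^{-\pi/a^2}\varphi_0(a\lambda)$ against a positive function of $a>0$, so it is non-zero. By the theorems of Hasse--Minkowski and Witt, every $x$ is of the form $h^{-1}\lambda$.
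\end{proof}

\subsection{A local lemma}
Let $p$ be a finite place. Let $\sigma$ be a smooth representation of $G_p'$ on which the kernel of the cover acts as it does in $\omega$. Put $\Theta(\sigma)=(\Sc(V_p)\otimes\sigma)_{G_p'}$. A subscript $x\in V_{0,p}$ denotes coinvariants for the character $\psi((\cdot,x))$ of $N(F_p)$. A subscript $\nu\in F_p$ denotes coinvariants for $n(b)\mapsto\psi(-\nu b)$. These functors are exact. For $x\ne0$ put
\[
A_x(\varphi\otimes s)=\int_{F_p^\times}\int_{\SL_2(\Oc_p)}\Fc_x(\omega(m(a)\gamma)\varphi)\;m(a)\gamma s\;|a|^{-2}\,d\gamma\,d^\times a\ \in\sigma .
\]
By \eqref{eq:Fx}, this is a finite sum and is locally constant in $x$.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(i)] For $x\ne0$, the map $A_x$ induces an isomorphism $\Theta(\sigma)_x\cong\sigma_{q(x)}$.
\item[(ii)] Let $\sigma$ be a direct sum of irreducible unitary representations. Then $N(F_p)$ acts non-trivially on every non-zero $H(F_p)$-subquotient of $\Theta(\sigma)$.
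\end{itemize}
\end{lemma}

\begin{proof}
In the mixed model $\Sc(V_{0,p}\times F_p^2)$ of \cite[\S2.4]{LZZ}, the functional $\Fc_x$ is evaluation at $(x,(0,1))$. Since $F_p^2\setminus\{0\}=N_G(F_p)\backslash G(F_p)$, restriction to $V_{0,p}\times\{0\}$ gives an exact sequence
\[
0\to\operatorname{ind}_{N_G\times\{\pm1\}}^{G_p'}\Sc(V_{0,p})\to\Sc(V_p)\to\Sc(V_{0,p})\to0 ,
\]
where $\{\pm1\}$ is the kernel of the cover. On the inducing space, $n(b)$ and $n_P(b')$ multiply by $\psi(bq(x))$ and $\psi((b',x))$. On the quotient, $N$ acts trivially and $m_P(a)$ acts by $|a|$. Taking coinvariants first for $N$ and then for $G_p'$ proves (i).

For $x=0$ we get an exact sequence
\[
\sigma_0\to\Theta(\sigma)_0\to(\Sc(V_{0,p})\otimes\sigma)_{G_p'}\to0 .
\]
Up to scalars of absolute value one, $\Fc_0(\omega(m_P(a))\varphi)=|a|^k\Fc_0(\omega(m(a)^{-1})\varphi)$, so $m_P(a)$ acts on $\sigma_0$ as $|a|^{k-2}m(a)$. Let $|a|<1$. Since $\sigma$ has bounded matrix coefficients, the eigenvalues of $m(a)$ on $\sigma_0$ have absolute value at most one. As $k>2$, the operator $m_P(a)$ is locally finite on $\Theta(\sigma)_0$, with eigenvalues of absolute value less than one.

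A subquotient on which $N$ acts trivially is a subquotient of $\Theta(\sigma)_0$. The element $m_P(a^2)$ is a product of conjugates of elements of $N$, so it acts trivially too. Hence the subquotient is zero.
\end{proof}

\subsection{Injectivity}

\begin{theorem}\label{thm:inj}
The lift $\Lambda$ is injective on $(\Sc(V(\A_f))\otimes M)_{G_f'}$.
\end{theorem}

\begin{proof}
We first treat $\Lambda_X$. Fix a lattice $L$ and a finite set $S$ of finite places, containing the divisors of $2\mathfrak d$, such that $L_p=\Oc_pe\oplus L_{0,p}\oplus\Oc_pe'$ is self-dual for $p\notin S$. Let $M^S\subset M$ be the space of forms fixed by $\SL_2(\Oc_p)$ for all $p\notin S$. Using the characteristic function of $L$ outside $S$, we regard $\Lambda_X$ as a map on
\[
C_S=(\Sc(V(F_S))\otimes M^S)_{G_S'} .
\]
Its kernel $B$ is an $H(F_S)$-submodule. Every tensor arises from some $S$, so it suffices to show that $B=0$.

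Let $\xi$ represent an element of $B$, and let $x\in V_0(F_S)$ have all components non-zero. Put $s=A_x\xi\in M^S$, where $A_x=\bigotimes_{p\in S}A_{x_p}$. The map $q$ is a submersion at $x$, and $L_{0,p}$ contains a hyperbolic plane for $p\notin S$. So every totally positive $S$-integer $\nu$ close enough to $q(x)$ in $F_S$ is of the form $q(x')$, where $x'\in V_0(\A_f)$ is close to $x$ at $S$ and primitive in $L_{0,p}$ outside $S$. By \eqref{eq:Fx}, only units $a$ contribute to $\ell_{x'}(\xi)$ outside $S$. Hence $\ell_{x'}(\xi)$ is a non-zero multiple of $c_\nu(s)$, and $c_\nu(s)=0$ by Lemma \ref{lem:fourier}.

The coefficients of $s$ are supported on totally positive $S$-integers. Therefore the average of $\psi(q(x)b)\,n(b)s$ over a large compact open subgroup of $F_S$ has no non-zero Fourier coefficient, and vanishes. So $s$ maps to zero in $(M^S)_{q(x)}$. By Lemma \ref{lem:local}(i) and exactness, $B_x=0$.

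Suppose that $B\ne0$. Choose a maximal $S'\subset S$ for which $B'=B_{x}\ne0$ for some $x\in V_0(F_{S'})$ with non-zero components. We have just shown that there is $p\in S\setminus S'$. By maximality, $B'$ has no coinvariants for non-trivial characters of $N(F_p)$, so $N(F_p)$ acts trivially on it. But $B'$ is an $H(F_p)$-subquotient of a direct sum of copies of $\Theta(M^S)$. This contradicts Lemma \ref{lem:local}(ii).

It remains to restrict to the identity component. The image $\mathcal L$ of $\Lambda_X$ is a semisimple $H(\A_f)$-module, by square-integrability. If $\eta\in\mathcal L$ vanishes on the identity component of $X_K$, then $\sum_\chi\chi\eta=0$, where $\chi$ runs over the characters of $\pi_0(X_K)$. These are quadratic Hecke characters composed with the spinor norm. It suffices to show that $\mathcal L$ and $\chi\mathcal L$ have no common constituent for $\chi\ne1$.

Let $\mathrm Np$ be the norm of $p$. By the unramified theta correspondence \cite{Ra82}, a constituent of $\mathcal L$ has, for almost all $p$, the Satake parameters $\beta_p^{\pm1}$ of a constituent of $M$, up to sign, together with those of the trivial representation of $\SO(V_0)$. We have $|\beta_p|^{\pm1}<\mathrm Np$ for even $n$. For odd $n$ we have $|\beta_p|^{\pm1}<\mathrm Np^{1/2}$, because the Shimura lift in weight $k\ge\frac52$ is cuspidal \cite{Wa}. So $\mathrm Np^{\,n/2-1}$ is the only parameter of largest absolute value. Twisting by $\chi\ne1$ changes its sign for infinitely many $p$.
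\end{proof}

\subsection{Lattices}

\begin{proposition}\label{prop:lattice}
For $L$ as in Theorem \ref{thm:lattice}, the map $f\mapsto\xi_f$ is a bijection from $S_{k,L}$ to $(\Sc(V(\A_f))^{\Gamma_L}\otimes M)_{G_f'}$.
\end{proposition}

\begin{proof}
Let $\Sc_L$ be the span of the $\varphi_\mu$. The tensors $\xi_f$ are exactly the invariants of $\SL_2(\widehat\Oc)$ in $\Sc_L\otimes M$.

For injectivity we argue as in \cite[\S3.2]{LZZ}. After applying an element of $H(\A_f)$, we have $\widehat L=\widehat{\mathfrak d}^{-1}e\oplus\widehat L_0\oplus\widehat\Oc e'$, where $\widehat L_0$ splits off a hyperbolic plane $\widehat\Oc u\oplus\widehat{\mathfrak d}^{-1}u'$. Represent $\mu$ by a vector orthogonal to both planes. For totally positive $\nu\equiv q(\mu)$ modulo $\widehat{\mathfrak d}^{-1}$, put $x=u+(\nu-q(\mu))u'+\mu$. This vector is primitive in $\widehat L_0^\vee$. By \eqref{eq:Fx}, $\ell_x(\xi_f)$ is a non-zero multiple of $c_\nu(\bar f_\mu)$.

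For surjectivity, it suffices by averaging to show that $\Sc(V(\A_f))^{\Gamma_L}$ lies in the $G_f'$-span of $\Sc_L$. Let $K_p^1\subset H(F_p)$ be the group of elements of trivial spinor norm that preserve $L_p$ and act trivially on $L_p^\vee/L_p$. By strong approximation, the closure of $\Gamma_L$ contains $\prod_pK_p^1$. So the question is local.

We recall Eichler's criterion: the $K_p^1$-orbit of a primitive $x\in L_p^\vee$ depends only on $q(x)$ and $x+L_p$. To see this, rescale $q$ so that the two planes become $(M_2(\Oc_p),\det)$. An Eichler transformation makes the matrix component of $x$ primitive. The action of $\SL_2(\Oc_p)^2$ then makes its $e'$-coordinate equal to one. Now the $n_P(b)$ translate its $V_0$-component by any element of $L_{0,p}$, and $q(x)$ determines its $e$-coordinate.

Let $\varpi$ be a uniformizer. By the criterion, a $K_p^1$-invariant Schwartz function is a combination of dilates of $1_{L_p^\vee}$ and of the functions
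\[
\alpha(q(x))\,1_{(\mu+L_p)\setminus\varpi L_p^\vee}(x)=\alpha(q(x))\Big(\varphi_\mu(x)-\sum_{\varpi\mu'=\mu}\varphi_{\mu'}(x/\varpi)\Big),\qquad\alpha\in\Sc(F_p).
\]
Dilations are multiples of the operators $\omega(m(a))$, and multiplication by $\alpha\circ q$ is an average of operators $\omega(n(b))$. This proves the claim.
\end{proof}

\section{The image of the lift}

Fix a real place $v$. Let $\Pi_v^0$ be the space of $\phi\in\Pi_v$ with $\Phi_1(\varphi,\phi)=0$ for all $\varphi$. It is stable under $\mathfrak h_v$.

\begin{theorem}\label{thm:rigid}
If $n\ge4$, then $\Pi_v^0=0$.
\end{theorem}

We assume $n\ge4$ until Section \ref{sec:three}.

\subsection{Fourier coefficients of harmonic forms}
For anisotropic $\lambda\in V_0(F)$, put $V_\lambda=V_0\cap\lambda^\perp$ and $\tH_\lambda=\Spin(V_\lambda)$.

\begin{lemma}\label{lem:special}
If $\Pi_v^0\ne0$, there are $\phi\in\Pi_v^0$ and $\lambda\in V_0(F)$, with $q(\lambda)$ positive at $v$, such that $\phi_\lambda$ is non-zero and left invariant under $\tH_\lambda(\A)$.
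\end{lemma}

\begin{proof}
We read off two properties of $\pi$ from a Kudla--Millson lift. Take $s\in M$ with $c_\nu(s)\ne0$, and $\lambda_0\in V_0(F)$ with $q(\lambda_0)=\nu$. By Lemma \ref{lem:local}(i), applied at a large set $S$, there is $\xi$ with $\ell_{\lambda_0}(\xi)\ne0$. So $\phi^\xi\in\Pi_v$ satisfies $\phi^\xi_{\lambda_0}(1)\ne0$.

First we follow Howe \cite{Ho}. Let $\alpha$ be a Schwartz function on $N(F_v)$ whose Fourier transform is supported in $\{q>0\}$ and is non-zero at $\lambda_0$. Right convolution $\rho(\alpha)$ does not kill $\phi^\xi$, so $\pi(\alpha)\ne0$. Hence $\rho(\alpha)\phi\ne0$ for some $\phi\in\Pi_v^0$. This function is continuous, and $\tH(F)$ is dense in $\tH(F_v)$, so it is non-zero at some $h$ with $h_v=1$. Its value there is $\sum_\lambda\hat\alpha(\lambda)\phi_\lambda(h)$. Thus $\phi_\lambda\ne0$ for some $\lambda$ with $q(\lambda)$ positive at $v$.

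Second, $\mathfrak h_v$ acts on $\Sc(V_v)$ by the vector fields $X_{ab}=(a,x)\partial_b-(b,x)\partial_a$. For mutually orthogonal $a,b,c,c'$, the Pl\"ucker relation shows that
\[
X_{ab}X_{cc'}-X_{ac}X_{bc'}+X_{ac'}X_{bc}
\]
acts by zero. This element kills $\phi^\xi$ and all its derivatives, so it annihilates $\pi$. The annihilator is stable under conjugation, so the element also kills $\phi$ when it acts by left derivatives.

Take $a=e$, $b=\lambda$ and $c,c'\in V_\lambda(F_v)$. For $y\in V_0(F_v)$, the left derivative $X_{ey}$ multiplies $\phi_\lambda$ by $\pm2\pi i(y,\lambda)$. So only the first term survives in the $\lambda$-th coefficient, and the left derivative $X_{cc'}$ kills $\phi_\lambda$. Hence $\phi_\lambda$ is left invariant under the connected group $\tH_\lambda(F_v)$, as well as under $\tH_\lambda(F)$. The space $V_\lambda$ has dimension $n-1\ge3$ and signature $(n-2,1)$ at $v$. By strong approximation, $\tH_\lambda(F)\tH_\lambda(F_v)$ is dense in $\tH_\lambda(\A)$.
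\end{proof}

\subsection{The lift to genus two}
If $n\ge5$ or $V_0$ is anisotropic, we call every $\varphi\in\Sc(V(\A)^2)$ \emph{admissible}. If $n=4$ and $V_0$ is isotropic, we require
\begin{equation}\label{eq:adm}
\int_{J(\A)^2}\omega(g,h)\varphi(x+y)\,dx=0\qquad\text{for all $g$, $h$ and $y\in D(\A)^2$.}
\end{equation}
The next result replaces the tower property of Rallis \cite{Ra84} for forms that need not be cuspidal. It is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:L2}
For $\phi\in\Pi_v^0$ and admissible $\varphi$, the integral $\Phi_2(\varphi,\phi)$ converges absolutely and locally uniformly, is continuous in $\varphi$, and is square-integrable on $[G_2]$.
\end{proposition}

Let $\phi,\lambda$ be as in Lemma \ref{lem:special}, and put $\nu=q(\lambda)$. Let $R\subset G_2$ be the standard maximal unipotent subgroup, and define
\[
\psi_\nu\Big(n(B)\,m\begin{pmatrix}1&y\\0&1\end{pmatrix}\Big)=\psi(\nu B_{22}+y),\qquad
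W(\Phi)=\int_{[R]}\Phi(r)\overline{\psi_\nu(r)}\,dr .
\]
The following computation is that of \cite{Fu}, with attention to convergence.

\begin{proposition}\label{prop:whit}
There is a function $\varphi=\varphi_v\otimes\varphi^v$ with $W(\Phi_2(\varphi,\phi))\ne0$, which is admissible and remains so when $\varphi_v$ is changed.
\end{proposition}

\begin{proof}
Let $Z$ be the variety of pairs $(x_1,x_2)$ with $x_1\ne0$ and $T(x)=\operatorname{diag}(0,\nu)$. It is homogeneous under $\tH$, so the orbits on its local points are open. Choose a finite set $S$ of places, containing the real ones, outside which all data are unramified. We may assume that $\phi_\lambda(h_1)\ne0$ with $h_1\in\tH(F_S)$. Outside $S$ let $\varphi_w=1_{L_w^2}$. For $w\in S$ let $\varphi_w\ge0$ be positive at $h_1^{-1}(e,\lambda)$ and supported in a small neighbourhood of this point.

Only pairs with $T(x)=\operatorname{diag}(0,\nu)$ contribute to $W(\theta_2(\cdot,h,\varphi))$, and the integral over $y$ kills those with $x_1=0$. The group $\tH(F)$ is transitive on non-zero isotropic vectors. So $W(\theta_2)$ is the sum of $\Psi(\gamma h)$ over $\gamma\in(N\tH_0)(F)\backslash\tH(F)$, where
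\[
\Psi(h)=\sum_{\substack{x\in V_0(F)\\q(x)=\nu}}I(h,x),\qquad
I(h,x)=\int_\A\varphi\big(h^{-1}e,h^{-1}(x+ye)\big)\psi(-y)\,dy .
\]
Note that $I(n_P(b)h,x)=\psi(-(b,x))I(h,x)$.

\emph{Supports.} For $w\notin S$, the local integral vanishes unless $h^{-1}e$ is primitive in $L_w$. The group $\tH(\Oc_w)$ is transitive on the integral points of $Z$ with $x_1$ primitive. So the local factor of $I(\cdot,\lambda)$ is supported on $(N\tH_\lambda)(F_w)\tH(\Oc_w)$, and equals one on $\tH(\Oc_w)$. Consequently $I(\cdot,\lambda)$ has compact support modulo $(N\tH_\lambda)(\A)$, and $\Psi$ is supported on $(N\tH_0)(\A)\Omega$ for a compact set $\Omega$.

By the choice of $\varphi$ at the real places, only $x\in\tH_0(F_\infty)\lambda$ occur in $\Psi$. These form a single $\tH_0(F)$-orbit, since the spinor norms of $\SO(V_\lambda)(F)$ are all the elements positive at the places where $V_\lambda$ is definite \cite[101:8]{OM}.

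\emph{Convergence.} We claim that $\Psi\phi$ is integrable on $(N\tH_0)(F)\backslash\tH(\A)$. This is clear if $V_0$ is anisotropic. Otherwise let $h=uh_0h'$, with $u\in N(\A)$, $h'\in\Omega$, and $h_0$ in a Siegel set of $\tH_0$ with parameter $a$. The sum $\Psi(h)$ has $O(a)$ non-zero terms, each bounded. By Parseval, its $L^2$-norm over $u\in[N]$ is $O(a^{1/2})$.

Let $\beta(h)$ count the $x\in V(F)$ with $h^{-1}x$ in a fixed compact neighbourhood of zero. This function on $[\tH]$ satisfies $\beta\gg a_1a_2$ on Siegel sets, so $|\phi|\ll\beta^\kappa$ everywhere by Lemma \ref{lem:est}(i). Counting successively the components of $x$ in $Fe'$, $V_0$ and $Fe$ gives $\beta(uh_0h')\ll a$. The integral is therefore bounded by a multiple of $\int_1^\infty a^{1/2+\kappa+2-n}d^\times a$, which is finite.

\emph{Unfolding.} We integrate over $[N]$, unfold the sum over $x$, and use the invariance of $\phi_\lambda$ under $\tH_\lambda(\A)$. Let $Q\subset N\tH_\lambda$ be the stabilizer of $(e,\lambda)$. Up to positive constants,
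\[
\int_{[\tH]}W(\theta_2)\,\phi
=\int_{(N\tH_\lambda)(\A)\backslash\tH(\A)}I(h,\lambda)\phi_\lambda(h)\,dh
=\int_{Q(F_S)\backslash\tH(F_S)}\varphi_S(h^{-1}e,h^{-1}\lambda)\phi_\lambda(h)\,dh .
\]
This is non-zero if the support of $\varphi_S$ is small enough.

\emph{Admissibility.} Let $n=4$ and let $V_0$ be isotropic. Fix a finite place $p$. Integration over $J_p^2$ is a $G_2'(F_p)$-map $\Sc(V_p^2)\to\Sc(D_p^2)$. As $\dim D=2$, every $y\in D_p^2$ with $T(y)=\operatorname{diag}(0,\nu)$ has $y_1=0$. Hence $\Sc(D_p^2)$ has no $(R,\psi_\nu)$-coinvariants. In other words, each of its vectors is killed by averaging against $\bar\psi_\nu$ over any large compact open subgroup of $R(F_p)$.

Modulo the parabolic stabilizer of $J$, the function $\varphi_p$ has only finitely many $\tH(F_p)$-translates. So one such average of $\varphi_p$ ensures \eqref{eq:adm}, whatever the other components are. The averaging does not change $W(\theta_2)$.
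\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that $\Pi_v^0\ne0$, and take $\phi,\varphi$ as in Proposition \ref{prop:whit}. By continuity we may assume $\varphi_v\in\mathcal P_2$. The module $\pi$ is generated by $E$, and $\Phi_2(\varphi,X\phi)=-\Phi_2(\omega(X)\varphi,\phi)$ for $X\in\mathfrak h_v$. So we may also assume that $\phi$, and then $\varphi_v$, have $K_v$-type $E$.

By Lemma \ref{lem:fock}, there is a lift $\Phi=\Phi_2(\varphi',\phi)$, of type $(k,k-2)$ or $(k-1,k-3)$ at $v$, whose Whittaker function $g\mapsto W(\rho(g)\Phi)$ is not identically zero on $G_2'(F_v)$. By Proposition \ref{prop:L2}, $\Phi$ and its derivatives are square-integrable. As $C_H\phi=0$, equation \eqref{eq:casimir} shows that Lemma \ref{lem:dirac} applies. For the two types it gives
\[
\sum_j\|X_j^-\Phi\|^2=2(4-n)\|\Phi\|^2\qquad\text{and}\qquad\sum_j\|X_j^-\Phi\|^2=4(4-n)\|\Phi\|^2 .
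\]
For $n\ge5$ this forces $\Phi=0$, a contradiction.

For $n=4$ it shows that $\mathfrak p^-$ kills $\Phi$. The Whittaker function then corresponds to a vector-valued holomorphic function on the Siegel upper half-space. Its behaviour under the $n(B)$ makes it equal to $e^{2\pi i\nu\tau_{22}}\mathbf w$ for a constant vector $\mathbf w$. The element $m\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ fixes $\tau_{22}$ and acts on $\mathbf w$ by a unipotent matrix, but it must also multiply $\mathbf w$ by $e^{\pm2\pi iy}$. Hence $\mathbf w=0$, again a contradiction.
\end{proof}

\subsection{The case $n=3$}\label{sec:three}
Now $\tH_\lambda$ is a torus, and strong approximation fails. We use the following result of \cite[\S\S4 and 6]{BMM}, valid over number fields. Let $\tau$ be a cuspidal representation of a special orthogonal group with a real place of signature $(p,p')$. Suppose that $\tau$ is cohomological there, with Levi subgroup $\mathrm U(1)^r\times\SO(p-2r,p')$, where $p>2r$ and $p+p'-1>3r$. Then a twist of $\tau$ by an automorphic character is a theta lift of cusp forms of genus $r$.

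\begin{proposition}\label{prop:three}
Let $n=3$, and let $\tau\subset L^2([H])$ be irreducible with $\tau_v$ an extension of $\pi$. Then some twist of $\tau$ by an automorphic character is not orthogonal to all the functions $\theta_1(g,\cdot,\varphi)$.
\end{proposition}

\begin{proof}
For cuspidal $\tau$, apply the quoted result with $(p,p',r)=(3,2,1)$. Let $\tau$ be residual. Its cuspidal support lies on $P$. This is clear if $V_0$ is anisotropic. Otherwise $\tH=\mathrm{Sp}_4$, and by \cite{Ki} the other residual representations are characters or have Langlands exponents $(\frac12,\frac12)$ at $v$, in the coordinates $(a_1,a_2)$. The exponents of $\pi$ are $(\frac12,0)$ by \cite[Theorem 6.16]{VZ}.

So $\tau$ consists of residues of Eisenstein series induced from $\chi|\cdot|^s\otimes\tau_0$, with $\chi$ unitary and $\tau_0$ cuspidal on $\SO(V_0)$. The infinitesimal character $(\frac32,\frac12)$ forces $s\in\{\frac12,\frac32\}$. If $\tau_0$ were a character, we would have $s=\frac32$, and $\tau$ would be a character. So $\tau_0$ is infinite-dimensional. The local intertwining integrals then converge for $s\ge\frac12$, and the pole comes from $L^S(s,\tau_0\otimes\chi)L^S(2s,\chi^2)$. Hence $s=\frac12$, $\chi^2=1$ and $L(\frac12,\tau_0\otimes\chi)\ne0$. The residues form an irreducible Langlands quotient, which is $\tau$. After a twist, $\chi=1$.

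By Waldspurger \cite{Wa}, the non-vanishing of $L(\frac12,\tau_0)$ implies that $\tau_0$ is the theta lift of a cuspidal representation $\sigma$ of $G'$, orthogonal to the unary theta series. The lift of $\sigma$ to $H$ is square-integrable by Lemma \ref{lem:est}(iii). By the tower property \cite{Ra84}, its normalized constant term along $P$ is $|\cdot|^{-1/2}\otimes\tau_0$. So its projection to $\tau$ is non-zero.
\end{proof}

\subsection{Surjectivity}

\begin{proof}[Proof of Theorems \ref{thm:lattice} and \ref{thm:main}]
By Proposition \ref{prop:lattice}, it suffices to prove Theorem \ref{thm:main}. The closure of $\Gamma$ in $H(\A_f)$ is compact, so $\Sc(V(\A_f))^\Gamma$ is a direct summand of the $G_f'$-module $\Sc(V(\A_f))$. Hence injectivity follows from Theorem \ref{thm:inj}.

Let $\eta\in\Hc(\Gamma)$ be orthogonal to the image. By averaging over $\Gamma$, it is orthogonal to the lifts of all levels. Let $\phi$ be the complex conjugate of a component of $\eta$. As in \cite{HH,BMM}, we pass from $\varphi_{\rm KM}$ to arbitrary Schwartz functions through the Fock model.

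Let $\varphi=\varphi_\infty\otimes\varphi_f$ with $\varphi_\infty\in E^{\otimes d}$, and put $f=\Phi_1(\varphi,\phi)$. This function has weight $k$, and it is square-integrable together with its derivatives. By Lemma \ref{lem:dirac} it is holomorphic, so it is a cusp form. By Fubini, $\|f\|^2$ is the integral of $\phi$ against a component of $\Lambda(\varphi_f\otimes\bar f)$. This vanishes by Schur orthogonality and the choice of $\eta$. By Lemma \ref{lem:fock} and continuity, $\Phi_1(\varphi,\phi)=0$ for all $\varphi$. So $\phi\in\Pi_v^0$, and for $n\ge4$ Theorem \ref{thm:rigid} gives $\eta=0$.

For $n=3$, extend $\eta$ by zero to $X_K$, and let $\phi'$ be the corresponding extension of $\phi$ to $[H]$. For an automorphic character $\chi$, the integral of $\chi\phi'$ against $\theta_1(g,\cdot,\varphi)$ is a multiple of $\Phi_1(\varphi',\phi)(g)=0$, where $\varphi'=\int_K\chi(h)\omega(h)\varphi\,dh$. The same vanishing holds on the representation generated by $\phi'$. By Proposition \ref{prop:three}, $\phi'=0$.
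\end{proof}

\begin{remark}\label{rem:two}
Surjectivity fails for $n=2$. Let $F=\Q$ and $V=M_2(\Q)$. Any two newforms $f_1,f_2$ of weight two and trivial character give an element $f_1(\tau_1)\overline{f_2(\tau_2)}\,d\tau_1\wedge d\bar\tau_2$ of some $\Hc(\Gamma)$. By the unramified correspondence \cite{Ra82}, it can be a lift only if the Hecke eigenvalues satisfy $a_p(f_1)^2=a_p(f_2)^2$ for almost all $p$.
\end{remark}

\section{Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
The Baily--Borel boundary has codimension at least $d(n-1)\ge4d$. So for $i<4d$, the group $H^i(Y_\Gamma,\C)$ is the space of square-integrable harmonic $i$-forms \cite[\S5]{HZ}. This is the space of $\Gamma$-invariants in the sum of the relative Lie algebra cohomology groups of the irreducible $\tau\subset L^2([\tH])$.

If some archimedean component of $\tau$ is trivial, then $\tau$ consists of the constants, by strong approximation. It contributes the cohomology of the compact dual, a product of $d$ quadrics of dimension $n$. This accounts for the numbers $\gamma_j$.

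Let $\tau$ be any other representation. By Section \ref{sec:vz}(b), a component $\tau_v\ne\pi$ has no cohomology below degree $3$ if $n\ge5$, and none below degree $4$ if $n\ge7$. By the K\"unneth formula, only $\tau_\infty=\pi^{\otimes d}$ contributes in degree $2d$. These contributions add up to $\Hc(\Gamma)$.

Now let $n\ge7$, and suppose that $\tau$ contributes in degree $i<\min(4d,2d+n-3)$. Then $\tau_v=\pi$ for some $v$. By Theorem \ref{thm:rigid}, $\tau$ has a non-zero invariant pairing with $\Sc(V(\A))$. By irreducibility, at each real place $w$ every $K_w$-type of $\tau_w$ is dual to one of $\Sc(V_w)$. So its $\SO(n)$-highest weight has at most one non-zero entry. If $\tau_w\ne\pi$, then (b) gives $i_0\ge n-1$ at $w$, and hence $i\ge2(d-1)+n-1$, which is excluded.

Thus $\tau_\infty=\pi^{\otimes d}$, and each factor contributes in degree less than $n$. By (a), the non-invariant part of $H^i$ is a direct sum of copies of $\Hc(\Gamma)$, one for each monomial of degree $i/2-d$ in the $d$ K\"ahler classes. For $i=2j$ there are $\binom{j-1}{d-1}$ such monomials.
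\end{proof}

\appendix
\section{Estimates for theta integrals}\label{app}

\subsection{Counting lattice points}
Let $h=\mathbf ah_1$ and $g=m(\operatorname{diag}(t_i))g_1$ lie in Siegel sets, with $t_1\gg t_2\gg1$ and $g_1$ in a compact set. The Haar density is $t_1^{-2}d^\times t_1$ for $r=1$, and $t_1^{-4}t_2^{-2}d^\times t_1d^\times t_2$ for $r=2$. The function $\varphi'=\omega(g_1,h_1)\varphi$ stays in a bounded set, and
\[
\theta_r(g,h,\varphi)=\prod_it_i^k\ \sum_x\varphi'\big((t_i\mathbf a^{-1}x_i)_i\big),
\]
where the $x_i$ run over a fixed lattice. For large $A$,
\begin{equation}\label{eq:count}
\sum_{x_i}(1+\|t_i\mathbf a^{-1}x_i\|)^{-A}\ll(1+a_1/t_i)(1+a_2/t_i).
\end{equation}
Moreover,
\begin{equation}\label{eq:size}
\|t_i\mathbf a^{-1}x_i\|^d\gg t_i/a_1\quad\text{if }x_i\ne0,\qquad
\|t_i\mathbf a^{-1}x_i\|^d\gg t_i/a_2\quad\text{if }x_i\notin Fe .
\end{equation}
If $V_0$ is isotropic and $a_2\ge t_1$, Poisson summation over $J(F)^r$ gives
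\begin{equation}\label{eq:poisson}
\theta_r=\prod_i(t_i^{k-2}a_1a_2)\Big(\sum_{y\in D(F)^r}\int_{J(\A)^r}\varphi'\big((x_i+t_iy_i)_i\big)\,dx+O(t_1/a_2)\Big).
\end{equation}
Indeed, the dual variables are scaled by $a_j/t_i$, and the coordinates along $e',e_2'$ by $a_jt_i$. All of these factors are $\gg a_2/t_1$. The implied constants here and below are controlled by Schwartz seminorms of $\varphi$, which gives the continuity statements.

\subsection{Proof of Lemma \ref{lem:est}}
(i) The normalized cuspidal exponents of a square-integrable automorphic form are negative on the relevant fundamental coweights, and they control its growth \cite[I.4.1 and I.4.11]{MW}. If all these values are less than $-c'$, we obtain
\[
|\phi|\ll a_1^{n/2}a_2^{n/2-1}(a_1/a_2)^{-c'}a_2^{-c'}=a_1^{n/2-c'}a_2^{n/2-1}.
\]
This proves the first bound, and the second for $n\ge5$. Let $n=4$. The absolute value of an idele class character is determined at $v$. So the values in question are pairings of a Weyl conjugate of the infinitesimal character $(2,1,0)$ with $(1,0,0)$ or $(1,1,0)$. They are integers, so any $c'<1$ is allowed, and hence any $\kappa>1$.

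(ii) The term $x=0$ integrates to zero against $\phi$. Put $u=a_1/t_1$. By \eqref{eq:count} and \eqref{eq:size}, the sum of the other terms is $\ll t_1^k(1+u)(1+a_2/t_1)(1+1/u)^{-A}$. The integral of $(1+a_2/t_1)a_2^{1-n/2}$ over $1\ll a_2\ll a_1$ is $\ll(1+u)^{1/2}$. By (i),
\[
|\Phi_1(g)|\ll t_1^{1-c}\int_0^\infty(1+u)^{3/2}(1+1/u)^{-A}u^{-n/2-c}\,d^\times u\ll t_1^{1-c},
\]
which is square-integrable.

(iii) By \eqref{eq:count} and the rapid decay of $f$, the lifts are $O(a_1a_2)$. This suffices unless $n=3$ and $V_0$ is isotropic. In that case the main term of \eqref{eq:poisson} is $a_1a_2$ times a unary theta series in $g$. It differs from $\theta_1$ by $O(t_1^{k+1}a_1)$, and this bound holds trivially for $a_2\le t_1$ too. So the lifts are $O(a_1)$, which suffices. \qed

\subsection{Proof of Proposition \ref{prop:L2}}
Write $\theta_2=\theta^{\rm dep}+\theta^{\rm ind}$, according to whether $x_1,x_2$ are linearly dependent over $F$. For fixed $x_1\ne0$, the sum over $x_2\in Fx_1$ is $\ll1+a_1/t_2$. Indeed, the scaled points lie in a real space of dimension $d$, and are separated as in \eqref{eq:size}. Hence the sum of the absolute values of the terms of $\theta^{\rm dep}$ is
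\begin{equation}\label{eq:dep}
\ll(t_1t_2)^k\Big(1+\frac{a_1}{t_2}\Big)\Big(1+\frac{a_2}{t_2}+\Big(1+\frac{a_1}{t_1}\Big)\Big(1+\frac{a_2}{t_1}\Big)\Big).
\end{equation}
For fixed $g$ this is $O(a_1^2a_2)$, which is integrable against $|\phi|$ since $n\ge4$. The dependent pairs are $(0,0)$ and the pairs $(\alpha y,\beta y)$ with $[\alpha:\beta]\in\mathbb P^1(F)$ and $y\ne0$. For each $[\alpha:\beta]$, the sum over $y$ is a genus one theta function minus a constant. As $\phi\in\Pi_v^0$, the integral of $\theta^{\rm dep}\phi$ is zero.

In an independent pair, $x_1\ne0$ and some $x_i\notin Fe$. Put $u_i=a_i/t_i$. By \eqref{eq:count} and \eqref{eq:size},
\begin{equation}\label{eq:ind}
|\theta^{\rm ind}|\ll(t_1t_2)^k\,\frac{a_1^2a_2}{t_1t_2^2}\,\Big(1+\frac{a_2}{t_1}\Big)^\iota\,(1+1/u_1)^{-A}(1+1/u_2)^{-A}
\end{equation}
with $\iota=1$. For $n=4$ we may take $\iota=0$. This is clear if $V_0$ is anisotropic or $a_2\le t_1$. Otherwise $u_1,u_2\gg1$, and the main term of \eqref{eq:poisson} vanishes by \eqref{eq:adm}. Then \eqref{eq:poisson} and \eqref{eq:dep} show that both $\theta_2$ and $\theta^{\rm dep}$ are $\ll(t_1t_2)^ka_1^2a_2/(t_1t_2^2)$.

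Finally, $1+a_2/t_1\ll(1+u_1)^{1/2}(1+u_2)^{1/2}$. Combining \eqref{eq:ind} with Lemma \ref{lem:est}(i) gives
\[
|\Phi_2(g)|\ll t_1^{2-c}t_2^{1-c}\prod_i\int_0^\infty u_i^{2-n/2-c}(1+u_i)^{\iota/2}(1+1/u_i)^{-A}\,d^\times u_i .
\]
If $V_0$ is anisotropic, the second integral is replaced by the value of its integrand at $u_2=1/t_2$, which is bounded. The integrals converge because $n\ge4+\iota$. So $|\Phi_2(g)|\ll t_1^{2-c}t_2^{1-c}$, which is square-integrable. \qed

\end{document}
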